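\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\title[A short construction of the measure associated to $GBD$]{A short construction of the matrix-valued measure\\ associated to a function\\ of generalised bounded deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\Sd}{\mathbb{S}^{d-1}}
\newcommand{\Rdsym}{\mathbb{R}^{d\times d}_{\rm sym}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Mb}{\mathcal{M}_b}
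\newcommand{\hd}{\mathcal{H}^{d-1}}
\newcommand{\hzero}{\mathcal{H}^0}
\newcommand{\Lb}{\mathcal{L}}
\newcommand{\Ld}{\mathcal{L}^d}
\newcommand{\Dt}{\widetilde{D}}
\newcommand{\st}{\widetilde{\sigma}}
\newcommand{\mt}{\widetilde{\mu}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\mres}{\mathbin{\vrule height 1.6ex depth 0pt width 0.13ex\vrule height 0.13ex depth 0pt width 1.3ex}}

\begin{document}

\begin{abstract}
Dal Maso and Donati proved that every $u\in GBD(\Omega)$ determines a measure with values in the symmetric matrices, which plays the role of the symmetric gradient of $u$ away from the large jumps. We give a short proof of their theorem, including the decomposition of this measure into absolutely continuous, Cantor, and jump parts. The main step shows that the non-atomic parts of the derivatives of the slices depend quadratically on the direction. It uses only the definition of $GBD(\Omega)$, the theorems of Fubini and of dominated convergence, and an elementary inequality between real numbers. The argument is the same in all dimensions.
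\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\Rd$ be a bounded open set, with $d\geq1$. The space $GBD(\Omega)$ of {\it functions of generalised bounded deformation} and its subspace $GSBD(\Omega)$, due to Dal Maso \cite{DM}, are used for problems of linearly elastic fracture in which the energy gives no integral bound on the displacement $u$. They are defined by conditions on the slices $u^\xi_y(t):=u(y+t\xi)\cdot\xi$, where $y$ varies in the hyperplane $\Pi^\xi$ orthogonal to $\xi$.

When $u$ belongs to the smaller space $BD(\Omega)$, its distributional symmetric gradient is a bounded measure, and by \cite{ACDM} it splits as
\begin{equation*}
Eu=(\E u)\Ld+E^cu+([u]\odot\nu_u)\hd\mres J_u .
\end{equation*}
The approximate symmetric gradient $\E u$, the jump set $J_u$, its normal $\nu_u$, and the jump $[u]$ are available also for $u\in GBD(\Omega)$, as shown in \cite{DM}. Such a function need not be locally integrable, however, so there is no distribution $Eu$ from which to extract a Cantor part.

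A substitute for $Eu$ was found by Dal Maso and Donati \cite{DD}. For $R,r>0$ set
\begin{equation*}
\tau_R(s):=\max\{-\tfrac R2,\min\{s,\tfrac R2\}\}\qquad\text{and}\qquad J^r_u:=\{x\in J_u:|[u](x)|\geq r\}.
\end{equation*}
Their main result \cite[Theorem 8.1 and Corollary 8.6]{DD} provides, for each $u\in GBD(\Omega)$ and $r>0$, a bounded measure $\mu_{u,r}$, with values in the symmetric matrices, which satisfies
\begin{equation}\label{intro limit}
\mu_{u,r}(B)\xi\cdot\xi=\lim_{R\to+\infty}D_\xi(\tau_R(u\cdot\xi))(B\setminus J^r_u)
\end{equation}
for all unit vectors $\xi$ and all Borel sets $B\subset\Omega$. In addition,
\begin{equation}\label{intro decomposition}
\mu_{u,r}=(\E u)\Ld+\mu^c_u+([u]\odot\nu_u)\hd\mres(J_u\setminus J^r_u),
\end{equation}
where $\mu^c_u$ is independent of $r$, is singular with respect to $\Ld$, and gives no mass to sets that are $\sigma$-finite for $\hd$. They deduce that $\mu^c_u=0$ exactly when $u\in GSBD(\Omega)$.

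The difficulty is to show that the right-hand side of \eqref{intro limit} is a quadratic form in $\xi$, which amounts to a parallelogram identity. The proof in \cite{DD}, the only one we know of, begins in the plane. There the small jumps are removed by subtracting an $SBV$ function, the integrals over $\Pi^\xi$ are replaced by Riemann sums on suitably translated grids, and a long analysis shows that the cells meeting the jump set are negligible. Higher dimensions are then reached by restricting $u$ to planes.

In this paper we prove \eqref{intro limit} and \eqref{intro decomposition} in full generality (see Theorem \ref{main theorem}) with none of these steps. The idea is the following. We split $Du^\xi_y$ into its non-atomic part $\Dt u^\xi_y$ and its atomic part $D^ju^\xi_y$. This splits every increment of $u$ into a diffuse term and a jump term:
\begin{equation*}
(u(x+h\xi)-u(x))\cdot\xi=a^\xi_h(x)+b^\xi_h(x).
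\end{equation*}
The increments along the four sides and the two diagonals of a parallelogram, taken with suitable signs, add up to zero. We want the diffuse terms alone to do the same, up to an error $o(h)$ in $L^1$. This is true because the two kinds of terms have different amplitudes:
\begin{equation}\label{intro amplitudes}
\lim_{h\to0^+}\frac1h\int(|a^\xi_h|-\e)^+\dd x=0\ \text{ for every }\e>0,\qquad
\lim_{\e\to0^+}\,\sup_{h>0}\,\frac1h\int|b^\xi_h|\wedge\e\dd x=0 .
\end{equation}
An elementary inequality (Lemma \ref{lemma numbers}) bounds the signed sum of the six diffuse terms by the integrands in \eqref{intro amplitudes}. Hence the weak limits of $a^\xi_h/h$ satisfy the parallelogram identity, and they define a matrix-valued measure. To obtain $\mu_{u,r}$ it remains to add the explicit jump term in \eqref{intro decomposition}.

Some ingredients come from earlier work. The reduction to the parallelogram identity and the relation between sides and diagonals are taken from \cite[Section 5]{DD}, where the latter is used on a grid. The parallelogram identity also underlies the construction of $\E u$ in \cite[Theorem 9.1]{DM}. The estimate behind the second limit in \eqref{intro amplitudes} is a variant of one used by Chambolle and Crismale, with $\e=1$ and for the whole increment, in the proof of \cite[Theorem 1]{CC}. Bounded functions of increments are also the basis of the nonlocal approximations in \cite{Gobbino,ADKT}. What we add is the observation that \eqref{intro amplitudes} separates the diffuse terms from the jump terms, without any information on where the jumps are.

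No result of \cite{DD} is used. The fine properties of $GBD(\Omega)$ proved in \cite{DM}, on which \cite{DD} also relies, enter only at the end, to express the result in terms of $\E u$, $J_u$, and $[u]$.

\medskip

The plan of the paper is the following. Section \ref{section preliminaries} contains the notation and the results we quote. In Section \ref{section increments} we prove the estimates on increments, and in Section \ref{section diffuse} we deduce the parallelogram identity. The measure $\mu_{u,r}$ is constructed in Section \ref{section measure}. Routine facts on families of measures, including measurability, are checked in the Appendix.

\section{Notation and preliminary results}\label{section preliminaries}

We write $s\wedge t:=\min\{s,t\}$ and $s^+:=\max\{s,0\}$. The symbols $\Sd$, $\Lb^k$, and $\mathcal H^k$ stand for the unit sphere of $\Rd$ and for the Lebesgue and Hausdorff measures. The space $\Rdsym$ of symmetric matrices carries the operator norm $|A|=\max_{\xi\in\Sd}|A\xi\cdot\xi|$, and $a\odot b:=\frac12(a\otimes b+b\otimes a)$. By {\it polarisation} we mean the use of the identity
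\begin{equation*}
4A\xi\cdot\eta=A(\xi+\eta)\cdot(\xi+\eta)-A(\xi-\eta)\cdot(\xi-\eta)\qquad\text{for }A\in\Rdsym.
\end{equation*}
The bounded Radon measures on $\Omega$ with values in $\R$, $[0,+\infty)$, and $\Rdsym$ form the sets $\Mb(\Omega)$, $\Mb^+(\Omega)$, and $\Mb(\Omega;\Rdsym)$. The variation of $\mu$ is $|\mu|$, and its restriction to $B$ is $\mu\mres B$.

The next statement is the classical argument of Jordan and von Neumann \cite{JvN}.

\begin{proposition}\label{prop quadratic}
Let $q\colon\Rd\to\R$ be bounded on bounded sets, and assume that $q(\xi+\eta)+q(\xi-\eta)=2q(\xi)+2q(\eta)$ for all $\xi,\eta\in\Rd$. Then there is a unique $A\in\Rdsym$ such that $q(\xi)=A\xi\cdot\xi$ for all $\xi\in\Rd$.
\end{proposition}

\begin{proof}
The identity gives $q(0)=0$, $q(-\xi)=q(\xi)$, and $q(2\xi)=4q(\xi)$. Thus $\beta(\xi,\eta):=\frac14(q(\xi+\eta)-q(\xi-\eta))$ is symmetric, $\beta(0,\eta)=0$, and $\beta(\xi,\xi)=q(\xi)$. Subtracting the identities for the pairs $(\xi\pm\eta,\zeta)$ we get $\beta(\xi+\zeta,\eta)+\beta(\xi-\zeta,\eta)=2\beta(\xi,\eta)$. The choice $\zeta=\xi$ shows that the right-hand side equals $\beta(2\xi,\eta)$. So $\beta(\cdot,\eta)$ is additive and locally bounded, hence linear.
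\end{proof}

\noindent\textbf{Slicing.}
For $\xi\in\Rd\setminus\{0\}$, $y\in\Pi^\xi:=\{y\in\Rd:y\cdot\xi=0\}$, and $B\subset\Rd$ we put $B^\xi_y:=\{t\in\R:y+t\xi\in B\}$. For $u\colon\Omega\to\Rd$ and $t\in\Omega^\xi_y$ we put $u^\xi_y(t):=u(y+t\xi)\cdot\xi$. On $\Pi^\xi$ the words ``measurable'' and ``a.e.'' refer to $\hd$. In the coordinates $x=y+t\xi$ we have ${\rm d}x=|\xi|\dd t\dd\hd(y)$.

Consider measures $m_y\in\Mb(\Omega^\xi_y)$, given for a.e.\ $y\in\Pi^\xi$ and extended by zero to $\R$. We call the family $(m_y)$ {\it measurable} if $y\mapsto m_y(S)$ is measurable for every Borel set $S\subset\R$. We call it {\it integrable} if, in addition, $\int_{\Pi^\xi}|m_y|(\R)\dd\hd(y)<+\infty$. In this case
\begin{equation*}
\I^\xi(m_y)(B):=|\xi|\int_{\Pi^\xi}m_y(B^\xi_y)\dd\hd(y)\qquad\text{for }B\subset\Omega\text{ Borel}
\end{equation*}
defines a measure $\I^\xi(m_y)\in\Mb(\Omega)$ (see \cite[Section 2.5]{AFP}). The measurability of the families and of the integrands met below follows from Lemma \ref{lemma measurability}.

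\medskip

\noindent\textbf{Functions of one variable.}
Let $U\subset\R$ be open and let $v\in BV_{\rm loc}(U)$, with jump set $J_v$ and jumps $[v](t):=v(t+)-v(t-)$. We write $Dv=\Dt v+D^jv$, where $D^jv=[v]\hzero\mres J_v$ is the atomic part. The non-atomic, or {\it diffuse}, part $\Dt v$ is the sum of $D^av\ll\Lb^1$ and $D^cv\perp\Lb^1$. For $r>0$ we use the positive measure
\begin{equation*}
|Dv|_r:=|\Dt v|+(|[v]|\wedge r)\hzero\mres J_v ,
\end{equation*}
which satisfies $|Dv|_r\leq\max\{1,r\}|Dv|_1$.

\medskip

\noindent\textbf{Functions of generalised bounded deformation.}
We use the definition by slicing given in \cite[Definitions 4.1 and 4.2]{DM}.

\begin{definition}\label{def GBD}
An $\Ld$-measurable function $u\colon\Omega\to\Rd$ belongs to $GBD(\Omega)$ if there is $\lambda\in\Mb^+(\Omega)$ with the following property: for every $\xi\in\Sd$ we have $u^\xi_y\in BV_{\rm loc}(\Omega^\xi_y)$ for a.e.\ $y\in\Pi^\xi$, and
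\begin{equation*}
\lambda^\xi_u(B):=\int_{\Pi^\xi}|Du^\xi_y|_1(B^\xi_y)\dd\hd(y)\leq\lambda(B)\qquad\text{for every Borel set }B\subset\Omega.
\end{equation*}
The least such $\lambda$ is denoted by $\lambda_u$ (see \cite[Proposition 4.17]{DM}). If, moreover, for every $\xi\in\Sd$ we have $D^cu^\xi_y=0$ for a.e.\ $y\in\Pi^\xi$, then $u$ belongs to $GSBD(\Omega)$.
\end{definition}

\begin{remark}\label{remark scaling}
Let $u\in GBD(\Omega)$ and $s\neq0$. Since $u^{s\xi}_y(t)=su^\xi_y(st)$, we have
\begin{equation}\label{scaling}
\Dt u^{s\xi}_y(B^{s\xi}_y)=|s|\Dt u^\xi_y(B^\xi_y),
\end{equation}
and the same holds for $D^j$. Therefore
\begin{equation}\label{finite}
\int_{\Pi^\xi}|Du^\xi_y|_r(\Omega^\xi_y)\dd\hd(y)<+\infty\qquad\text{for every }\xi\in\Rd\setminus\{0\}\text{ and }r>0.
\end{equation}
In particular the family $(\Dt u^\xi_y)$ is integrable. Moreover, almost every slice has only finitely many jumps larger than $1$, so that $Du^\xi_y\in\Mb(\Omega^\xi_y)$ for a.e.\ $y$.
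\end{remark}

The jump set $J_u$ consists of the points $x\in\Omega$ at which $u$ has two distinct approximate limits $u^\pm(x)$ on the half-spaces $\{z:\pm(z-x)\cdot\nu_u(x)>0\}$, for some $\nu_u(x)\in\Sd$. It is a Borel set, on which $\nu_u$ and $[u]:=u^+-u^-$ can be chosen to be Borel functions. They change sign together, so $[u]\odot\nu_u$ does not depend on the choice.

The following facts are proved in \cite[Proposition 6.1 and Theorems 6.2, 8.1, 9.1]{DM}. They are not needed before Section \ref{section measure}.

\begin{theorem}\label{fine properties}
Let $u\in GBD(\Omega)$. Then $u$ has an approximate symmetric gradient $\E u\in L^1(\Omega;\Rdsym)$, and $J_u$ is countably $(\hd,d-1)$-rectifiable, with approximate normal $\nu_u$. For every $\xi\in\Rd\setminus\{0\}$ and a.e.\ $y\in\Pi^\xi$:
\begin{enumerate}
\item[(a)] the density of $D^au^\xi_y$ is $t\mapsto\E u(y+t\xi)\xi\cdot\xi$;
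\item[(b)] $J_{u^\xi_y}\subset(J_u)^\xi_y$ and, if $\nu_u$ is chosen with $\nu_u\cdot\xi\geq0$, then $[u^\xi_y](t)=[u](y+t\xi)\cdot\xi$ for every $t\in(J_u)^\xi_y$.
\end{enumerate}
\end{theorem}

By rectifiability $J_u$ is $\sigma$-finite for $\hd$, and the Area Formula \cite[Theorem 2.91]{AFP} gives
\begin{equation}\label{area}
\int_{J_u}g\,|\nu_u\cdot\xi|\dd\hd=\int_{\Pi^\xi}\sum_{t\in(J_u)^\xi_y}g(y+t\xi)\dd\hd(y)
\end{equation}
for every $\xi\in\Sd$ and every Borel function $g\geq0$.

\section{Approximations by increments}\label{section increments}

The first lemma shows that a measure defined by slicing is the limit of its rescaled increments, and contains the two estimates \eqref{intro amplitudes}.

\begin{lemma}\label{lemma increments}
Let $\xi\in\Rd\setminus\{0\}$ and let $(m_y)_{y\in\Pi^\xi}$ be a measurable family. For $h>0$ define $f_h\colon\Rd\to\R$ by $f_h(y+t\xi):=m_y((t,t+h])$.
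\begin{enumerate}
\item[(a)] If $(m_y)$ is integrable and $m:=\I^\xi(m_y)$, then for every $\varphi\in C^0_c(\Omega)$ and $p\in\Rd$
\begin{equation*}
\lim_{h\to0^+}\frac1h\int_{\Omega}\varphi(x)f_h(x+hp)\dd x=\int_\Omega\varphi\dd m .
\end{equation*}
\item[(b)] If $(m_y)$ is integrable and the measures $m_y$ have no atoms, then for every $\e>0$
\begin{equation*}
\lim_{h\to0^+}\frac1h\int_{\Rd}(|f_h|-\e)^+\dd x=0 .
\end{equation*}
\item[(c)] If the measures $m_y$ are purely atomic and $y\mapsto\sum_{s\in\R}(|m_y(\{s\})|\wedge1)$ is integrable on $\Pi^\xi$, then
\begin{equation*}
\lim_{\e\to0^+}\,\sup_{h>0}\,\frac1h\int_{\Rd}|f_h|\wedge\e\dd x=0 .
\end{equation*}
\end{enumerate}
\end{lemma}

\begin{proof}
We have $s\in(t,t+h]$ if and only if $t=s-\theta h$ with $\theta\in(0,1]$. Hence, by the Fubini Theorem,
\begin{equation}\label{average}
\frac1h\int_\R\rho((t,t+h])\dd t=\rho(\R)\qquad\text{for every }\rho\in\Mb^+(\R).
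\end{equation}

(a) Taking $\rho=|m_y|$ in \eqref{average} we see that $f_h\in L^1(\Rd)$. We extend $\varphi$ by zero. The same exchange of integrals gives
\begin{equation*}
\frac1h\int_{\Rd}\varphi(x-hp)f_h(x)\dd x=\int_\Omega\Big(\int_0^1\varphi(z-hp-\theta h\xi)\dd\theta\Big)\dd m(z),
\end{equation*}
and the inner integral tends to $\varphi(z)$ uniformly.

(b) By \eqref{average} we have
\begin{equation*}
g_h(y):=\frac1h\int_\R(|f_h(y+t\xi)|-\e)^+\dd t\leq|m_y|(\R).
\end{equation*}
Since $m_y$ is bounded and has no atoms, $t\mapsto m_y((-\infty,t])$ is uniformly continuous. Thus $g_h(y)=0$ for all $h$ below a threshold depending on $y$ and $\e$. By dominated convergence, $g_h\to0$ in $L^1(\Pi^\xi)$.

(c) Let $\rho^\e_y(S):=\sum_{s\in S}(|m_y(\{s\})|\wedge\e)$. The function $s\mapsto|s|\wedge\e$ is subadditive and continuous, so $|f_h(y+t\xi)|\wedge\e\leq\rho^\e_y((t,t+h])$. By \eqref{average}, for every $h>0$
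\begin{equation*}
\frac1h\int_{\Rd}|f_h|\wedge\e\dd x\leq|\xi|\int_{\Pi^\xi}\sum_{s\in\R}\big(|m_y(\{s\})|\wedge\e\big)\dd\hd(y).
\end{equation*}
The right-hand side tends to $0$ with $\e$, by dominated convergence in the sum and then in the integral.
\end{proof}

The second lemma combines the integrands of (b) and (c).

\begin{lemma}\label{lemma numbers}
Let $a_1,\dots,a_n,b_1,\dots,b_n\in\R$ satisfy $\sum_i(a_i+b_i)=0$. Then for every $\e>0$
\begin{equation*}
\Big|\sum_{i=1}^na_i\Big|\leq\sum_{i=1}^n(|a_i|-\e)^++n\sum_{i=1}^n(|b_i|\wedge\e).
\end{equation*}
\end{lemma}

\begin{proof}
If $|b_i|\leq\e$ for every $i$, then $|\sum_ia_i|=|\sum_ib_i|\leq\sum_i(|b_i|\wedge\e)$. Otherwise the last term of the inequality is at least $n\e$, and it suffices to use $|a_i|\leq(|a_i|-\e)^++\e$.
\end{proof}

\section{The diffuse parts of the slices}\label{section diffuse}

For $u\in GBD(\Omega)$ we define $\st^0_u:=0$ and
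\begin{equation*}
\st^\xi_u:=\I^\xi(\Dt u^\xi_y)\in\Mb(\Omega)\qquad\text{for }\xi\in\Rd\setminus\{0\}.
\end{equation*}
By \eqref{scaling} and Definition \ref{def GBD} we have
\begin{equation}\label{homogeneity}
\st^{s\xi}_u=s^2\st^\xi_u\quad\text{and}\quad|\st^\xi_u|\leq|\xi|^2\lambda_u\qquad\text{for every }s\in\R\text{ and }\xi\in\Rd.
\end{equation}
The following theorem is the central step of the paper.

\begin{theorem}\label{theorem diffuse}
Let $u\in GBD(\Omega)$. There exists $\mt_u\in\Mb(\Omega;\Rdsym)$ such that $\mt_u(B)\xi\cdot\xi=\st^\xi_u(B)$ for every $\xi\in\Rd$ and every Borel set $B\subset\Omega$.
\end{theorem}

\begin{proof}
It is enough to prove that for all $\xi,\eta\in\Rd$
\begin{equation}\label{parallelogram}
\gamma:=\st^{\xi+\eta}_u+\st^{\xi-\eta}_u-2\st^\xi_u-2\st^\eta_u=0 .
\end{equation}
Indeed, Proposition \ref{prop quadratic} and \eqref{homogeneity} then give the matrix $\mt_u(B)$ for every $B$, and by polarisation its entries are bounded measures as functions of $B$. For linearly dependent vectors \eqref{parallelogram} follows from \eqref{homogeneity}, so we assume that $\xi$ and $\eta$ are independent.

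For $\zeta\in\Rd\setminus\{0\}$, $h>0$, $y\in\Pi^\zeta$, and $t\in\R$ we set
\begin{equation*}
a^\zeta_h(y+t\zeta):=\Dt u^\zeta_y((t,t+h])\qquad\text{and}\qquad b^\zeta_h(y+t\zeta):=D^ju^\zeta_y((t,t+h]).
\end{equation*}
By \eqref{finite}, parts (a) and (b) of Lemma \ref{lemma increments} apply to $a^\zeta_h$, and part (c) applies to $b^\zeta_h$. Almost every slice agrees $\Lb^1$-a.e.\ with its right-continuous representative. Hence, for every fixed $h$,
\begin{equation}\label{splitting}
\Delta^\zeta_h(x):=(u(x+h\zeta)-u(x))\cdot\zeta=a^\zeta_h(x)+b^\zeta_h(x)
\end{equation}
for $\Ld$-a.e.\ $x$ such that the segment $[x,x+h\zeta]$ is contained in $\Omega$.

Fix $\varphi\in C^0_c(\Omega)$ with $|\varphi|\leq1$. Let $h$ be so small that, for every $x\in\operatorname{supp}\varphi$, the parallelogram with vertices $x$, $x+h\xi$, $x+h\xi+h\eta$, $x+h\eta$ lies in $\Omega$. The increments along its diagonals and sides satisfy
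\begin{equation*}
\Delta^{\xi+\eta}_h(x)+\Delta^{\xi-\eta}_h(x+h\eta)-\Delta^\xi_h(x)-\Delta^\xi_h(x+h\eta)-\Delta^\eta_h(x)-\Delta^\eta_h(x+h\xi)=0,
\end{equation*}
because the value of $u$ at each vertex cancels. We write this as $\sum_{i=1}^6c_i\Delta^{\zeta_i}_h(x+hp_i)=0$, with $c_i\in\{-1,1\}$, $\zeta_i\in\{\xi,\eta,\xi+\eta,\xi-\eta\}$, and $p_i\in\{0,\xi,\eta\}$. With this notation $\gamma=\sum_ic_i\st^{\zeta_i}_u$. Let
\begin{equation*}
A_h(x):=\sum_{i=1}^6c_i\,a^{\zeta_i}_h(x+hp_i).
\end{equation*}
By \eqref{splitting} and Lemma \ref{lemma numbers}, for every $\e>0$ and $\Ld$-a.e.\ $x\in\operatorname{supp}\varphi$
\begin{equation*}
|A_h(x)|\leq\sum_{i=1}^6\big(|a^{\zeta_i}_h(x+hp_i)|-\e\big)^++6\sum_{i=1}^6\big(|b^{\zeta_i}_h(x+hp_i)|\wedge\e\big).
\end{equation*}
We integrate and divide by $h$. By parts (a) and (b) of Lemma \ref{lemma increments} and the translation invariance of $\Ld$, we obtain
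\begin{equation*}
\Big|\int_\Omega\varphi\dd\gamma\Big|=\lim_{h\to0^+}\Big|\frac1h\int_\Omega\varphi A_h\dd x\Big|\leq6\sum_{i=1}^6\,\sup_{h>0}\,\frac1h\int_{\Rd}|b^{\zeta_i}_h|\wedge\e\dd x .
\end{equation*}
By part (c) the right-hand side tends to $0$ as $\e\to0^+$. Since $\varphi$ is arbitrary, $\gamma=0$.
\end{proof}

\section{The matrix-valued measure and its decomposition}\label{section measure}

It remains to add the small jumps to $\mt_u$ and to identify the limit in \eqref{intro limit}. These steps are close to the corresponding ones in \cite[Propositions 4.3 and 4.5, and Section 8]{DD}, and we give them in full.

Let $u\in GBD(\Omega)$, $\xi\in\Sd$, and $r>0$. By Theorem \ref{fine properties}(b), for a.e.\ $y\in\Pi^\xi$ the jumps of $u^\xi_y$ outside $(J^r_u)^\xi_y$ have size less than $r$. Hence
\begin{equation}\label{small jumps}
|Du^\xi_y|=|Du^\xi_y|_r\qquad\text{on the Borel subsets of }(\Omega\setminus J^r_u)^\xi_y .
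\end{equation}
By \eqref{finite}, the family $(Du^\xi_y\mres(\Omega\setminus J^r_u)^\xi_y)$ is therefore integrable.

\begin{proposition}\label{prop truncation}
Let $u\in GBD(\Omega)$, $\xi\in\Sd$, and $r>0$. Then $D_\xi(\tau_R(u\cdot\xi))\in\Mb(\Omega)$ for every $R>0$, and for every Borel set $B\subset\Omega\setminus J^r_u$
\begin{equation*}
\lim_{R\to+\infty}D_\xi(\tau_R(u\cdot\xi))(B)=\int_{\Pi^\xi}Du^\xi_y(B^\xi_y)\dd\hd(y).
\end{equation*}
\end{proposition}

\begin{proof}
Fix $y$ such that $v:=u^\xi_y$ belongs to $BV_{\rm loc}(\Omega^\xi_y)$ and $Dv$ is bounded. Since $\tau_R$ is $1$-Lipschitz and has oscillation $R$, we have
\begin{equation}\label{truncation bound}
|D(\tau_R(v))|\leq|Dv|_R\leq|Dv| .
\end{equation}
By \eqref{finite} the family $(D(\tau_R(u^\xi_y)))$ is integrable, and an integration by parts on each line gives
\begin{equation*}
D_\xi(\tau_R(u\cdot\xi))=\I^\xi\big(D(\tau_R(u^\xi_y))\big)\in\Mb(\Omega).
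\end{equation*}
If $U\subset\subset\Omega^\xi_y$ is open, then $v\in L^\infty(U)$, so $\tau_R(v)=v$ a.e.\ in $U$ for large $R$. For such $R$
\begin{equation*}
|D(\tau_R(v))-Dv|(\Omega^\xi_y)\leq2|Dv|(\Omega^\xi_y\setminus U),
\end{equation*}
and the right-hand side is arbitrarily small for a suitable $U$. Thus $D(\tau_R(u^\xi_y))(B^\xi_y)\to Du^\xi_y(B^\xi_y)$ for a.e.\ $y$. By \eqref{small jumps} and \eqref{truncation bound} these functions of $y$ are dominated by $|Du^\xi_y|_r(\Omega^\xi_y)$, which is integrable by \eqref{finite}. The conclusion follows.
\end{proof}

We can now prove the theorem of Dal Maso and Donati.

\begin{theorem}\label{main theorem}
Let $d\geq1$, $u\in GBD(\Omega)$, and $r>0$. There exists $\mu_{u,r}\in\Mb(\Omega;\Rdsym)$ such that
\begin{equation}\label{main formula}
\mu_{u,r}(B)\xi\cdot\xi=\int_{\Pi^\xi}Du^\xi_y((B\setminus J^r_u)^\xi_y)\dd\hd(y)=\lim_{R\to+\infty}D_\xi(\tau_R(u\cdot\xi))(B\setminus J^r_u)
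\end{equation}
for every $\xi\in\Sd$ and every Borel set $B\subset\Omega$. It has the following properties.
\begin{enumerate}
\item[(a)] We have $\mu_{u,r}=\mu^a_u+\mu^c_u+\mu^j_{u,r}$, where the three terms are mutually singular measures in $\Mb(\Omega;\Rdsym)$ and
\begin{equation}\label{def parts}
\mu^a_u=(\E u)\Ld,\qquad\mu^j_{u,r}=([u]\odot\nu_u)\hd\mres(J_u\setminus J^r_u).
\end{equation}
\item[(b)] The measure $\mu^c_u$ is independent of $r$, is singular with respect to $\Ld$, and vanishes on every Borel set that is $\sigma$-finite for $\hd$. For every $\xi\in\Rd\setminus\{0\}$ and every Borel set $B\subset\Omega$
\begin{equation}\label{cantor slicing}
\mu^c_u(B)\xi\cdot\xi=|\xi|\int_{\Pi^\xi}D^cu^\xi_y(B^\xi_y)\dd\hd(y).
\end{equation}
\item[(c)] We have $|\mu_{u,1}|=\lambda_u\mres(\Omega\setminus J^1_u)$.
\end{enumerate}
\end{theorem}

\begin{proof}
\noindent{\it Step 1: the Cantor part.} Define $\mu^a_u$ by \eqref{def parts} and set $\mu^c_u:=\mt_u-\mu^a_u$, with $\mt_u$ given by Theorem \ref{theorem diffuse}. By Theorem \ref{fine properties}(a) and the Fubini Theorem, $\mu^a_u\xi\cdot\xi=\I^\xi(D^au^\xi_y)$. Subtracting this from $\mt_u\xi\cdot\xi=\I^\xi(\Dt u^\xi_y)$ we get \eqref{cantor slicing}. The measures $D^cu^\xi_y$ are singular with respect to $\Lb^1$ and have no atoms, so (b) follows from Lemma \ref{lemma integration} and polarisation.

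\smallskip
\noindent{\it Step 2: the jump part.} Fix $\xi\in\Sd$ and choose $\nu_u$ with $\nu_u\cdot\xi\geq0$. Then $([u]\odot\nu_u)\xi\cdot\xi=([u]\cdot\xi)|\nu_u\cdot\xi|$. By \eqref{area} and Theorem \ref{fine properties}(b),
\begin{equation*}
\int_{J_u\setminus J^r_u}|([u]\odot\nu_u)\xi\cdot\xi|\dd\hd=\int_{\Pi^\xi}|D^ju^\xi_y|((\Omega\setminus J^r_u)^\xi_y)\dd\hd(y),
\end{equation*}
which is finite by \eqref{finite} and \eqref{small jumps}. By polarisation, \eqref{def parts} defines a bounded measure $\mu^j_{u,r}$. Applying \eqref{area} to the positive and negative parts of $[u]\cdot\xi$ on $J_u\cap B\setminus J^r_u$ we obtain
\begin{equation}\label{jump slicing}
\mu^j_{u,r}(B)\xi\cdot\xi=\int_{\Pi^\xi}D^ju^\xi_y((B\setminus J^r_u)^\xi_y)\dd\hd(y).
\end{equation}

\smallskip
\noindent{\it Step 3: the sum.} Set $\mu_{u,r}:=\mt_u+\mu^j_{u,r}=\mu^a_u+\mu^c_u+\mu^j_{u,r}$. The set $J_u$ is $\sigma$-finite for $\hd$, so it is negligible for $\Ld$ and for $|\mu^c_u|$. Since $\mu^c_u\perp\Ld$, this proves (a). It also gives
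\begin{equation*}
\mt_u(B)\xi\cdot\xi=\mt_u(B\setminus J^r_u)\xi\cdot\xi=\int_{\Pi^\xi}\Dt u^\xi_y((B\setminus J^r_u)^\xi_y)\dd\hd(y).
\end{equation*}
Adding \eqref{jump slicing} we get the first equality in \eqref{main formula}. The second one is Proposition \ref{prop truncation}.

\smallskip
\noindent{\it Step 4: the variation.} By \eqref{main formula}, Lemma \ref{lemma integration}(a), and \eqref{small jumps}, for every $\xi\in\Sd$ the scalar measure $\mu_{u,1}\xi\cdot\xi$ has variation $\lambda^\xi_u\mres(\Omega\setminus J^1_u)$. Taking the supremum over $\xi$ we find $|\mu_{u,1}(B)|\leq\lambda_u(B\setminus J^1_u)$ for every $B$, hence $|\mu_{u,1}|\leq\lambda_u\mres(\Omega\setminus J^1_u)$. The same identity gives $\lambda^\xi_u\leq|\mu_{u,1}|+\lambda_u\mres J^1_u$ for every $\xi\in\Sd$. By minimality $\lambda_u\leq|\mu_{u,1}|+\lambda_u\mres J^1_u$, which is the opposite inequality.
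\end{proof}

The characterisation of $GSBD(\Omega)$ obtained in \cite[Section 8]{DD} follows at once.

\begin{corollary}
Let $u\in GBD(\Omega)$ and let $e_1,\dots,e_d$ be a basis of $\Rd$. The following are equivalent:
\begin{enumerate}
\item[(a)] $u\in GSBD(\Omega)$;
\item[(b)] $\mu^c_u=0$;
\item[(c)] for every $\xi\in\{e_i+e_j:1\leq i\leq j\leq d\}$ we have $D^cu^\xi_y=0$ for a.e.\ $y\in\Pi^\xi$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\xi\neq0$. By \eqref{cantor slicing} and Lemma \ref{lemma integration}(a), the measure $\mu^c_u\xi\cdot\xi$ vanishes if and only if $D^cu^\xi_y=0$ for a.e.\ $y\in\Pi^\xi$. A quadratic form that vanishes on $\Sd$, or on the vectors in (c), is identically zero.
\end{proof}

\appendix
\section{Auxiliary results}

We collect here some standard facts about families of measures. Throughout, $\xi\in\Rd\setminus\{0\}$ is fixed. A function on $\Pi^\xi\times\R$ is called {\it jointly measurable} if it is measurable for the product of the $\sigma$-algebra of $\hd$-measurable subsets of $\Pi^\xi$ and the Borel $\sigma$-algebra of $\R$. If $(m_y)$ is a measurable family and $g$ is bounded and jointly measurable, the Monotone Class Theorem shows that the family $(g(y,\cdot)m_y)$ is measurable (see \cite[Proposition 2.26]{AFP}). In particular, so is $(m_y\mres B^\xi_y)$ for every Borel set $B\subset\Omega$.

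\begin{lemma}\label{lemma measurability}
The following properties hold.
\begin{enumerate}
\item[(a)] If $u\in GBD(\Omega)$ and $R>0$, the families $(Du^\xi_y)$ and $(D(\tau_R(u^\xi_y)))$ are measurable.
\item[(b)] Let $(m_y)$ be measurable and let $h,\e>0$. Then $(y,t)\mapsto m_y((t,t+h])$ is jointly measurable and $y\mapsto\sum_s(|m_y(\{s\})|\wedge\e)$ is measurable. The atomic parts, the non-atomic parts, and the variations of $m_y$ form measurable families.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $v_y$ be either $u^\xi_y$ or $\tau_R(u^\xi_y)$. For $\varphi\in C^1_c(\Omega)$ the function
\begin{equation*}
y\mapsto\int_{\Omega^\xi_y}\varphi(y+t\xi)\dd Dv_y(t)=-\int_{\Omega^\xi_y}v_y(t)\,\nabla\varphi(y+t\xi)\cdot\xi\dd t
\end{equation*}
is measurable, by the Fubini Theorem for the positive and negative parts of the last integrand. Given an open set $S\subset\R$, let $\varphi$ increase to the characteristic function of $\Omega\cap\{y+t\xi:y\in\Pi^\xi,\ t\in S\}$. We obtain that $y\mapsto Dv_y(S)$ is measurable. Dynkin's lemma extends this to all Borel sets $S$.

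(b) The function $F(y,t):=m_y((-\infty,t])$ is measurable in $y$ and right-continuous in $t$, hence jointly measurable. The same is then true for $F(y,t+h)-F(y,t)$ and for
\begin{equation*}
j(y,t):=m_y(\{t\})=\lim_{k\to\infty}\big(F(y,t)-F(y,t-\tfrac1k)\big).
\end{equation*}
The atomic and non-atomic parts of $m_y$ are its restrictions to $\{j(y,\cdot)\neq0\}$ and $\{j(y,\cdot)=0\}$. The sum in the statement is the integral with respect to $m_y$ of the bounded function $(|j|\wedge\e)/j$ over the first of these sets. Finally, $|m_y|((s,t])$ is the limit of the sums $\sum_i|F(y,t_i)-F(y,t_{i-1})|$ over the dyadic partitions of $(s,t]$, and Dynkin's lemma applies again.
\end{proof}

\begin{lemma}\label{lemma integration}
Let $(m_y)$ be an integrable family and let $m:=\I^\xi(m_y)$.
\begin{enumerate}
\item[(a)] We have $|m|=\I^\xi(|m_y|)$.
\item[(b)] If $m_y\perp\Lb^1$ for a.e.\ $y$, then $m\perp\Ld$.
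\item[(c)] If $m_y$ has no atoms for a.e.\ $y$, then $m(B)=0$ for every Borel set $B\subset\Omega$ that is $\sigma$-finite for $\hd$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $M:=\I^\xi(|m_y|)$. Since $|m|\leq M$, we have $m=gM$ for a Borel function $g$ with $|g|\leq1$. We evaluate this equality on the sets $\Omega\cap\{y+t\xi:y\in A,\ t\leq s\}$, with $A\subset\Pi^\xi$ Borel and $s\in\mathbb Q$. It follows that, for a.e.\ $y$, the density of $m_y$ with respect to $|m_y|$ is $t\mapsto g(y+t\xi)$. Hence $|g|=1$ $M$-a.e., that is, $|m|=M$.

(b) Two positive bounded measures $\alpha$ and $\beta$ are mutually singular if and only if $|\alpha-\beta|=\alpha+\beta$. This equality holds for $|m_y|$ and $\Lb^1\mres\Omega^\xi_y$. Applying $\I^\xi$ and using (a), we obtain it for $|m|$ and $\Ld\mres\Omega$.

(c) If $\hd(B)<+\infty$, then $B^\xi_y$ is finite for a.e.\ $y$ by \cite[Theorem 2.10.25]{Federer}. So in the $\sigma$-finite case $B^\xi_y$ is at most countable, and $m_y(B^\xi_y)=0$, for a.e.\ $y$.
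\end{proof}

\begin{thebibliography}{9}

\bibitem{ADKT} {\sc S.~Almi, E.~Davoli, A.~Kubin, and E.~Tasso}, {\it On De Giorgi's conjecture of nonlocal approximations for free-discontinuity problems: the symmetric gradient case}, preprint, arXiv:2410.23908 (2024).

\bibitem{ACDM} {\sc L.~Ambrosio, A.~Coscia, and G.~Dal Maso}, {\it Fine properties of functions with bounded deformation}, Arch. Rational Mech. Anal., 139 (1997), pp.~201--238.

\bibitem{AFP} {\sc L.~Ambrosio, N.~Fusco, and D.~Pallara}, {\it Functions of Bounded Variation and Free Discontinuity Problems}, Clarendon Press, Oxford, 2000.

\bibitem{CC} {\sc A.~Chambolle and V.~Crismale}, {\it A characterization of generalized functions of bounded deformation}, preprint, arXiv:2502.10861 (2025).

\bibitem{DM} {\sc G.~Dal Maso}, {\it Generalised functions of bounded deformation}, J. Eur. Math. Soc., 15 (2013), pp.~1943--1997.

\bibitem{DD} {\sc G.~Dal Maso and D.~Donati}, {\it A matrix-valued measure associated to the derivatives of a function of generalised bounded deformation}, preprint, arXiv:2506.19978 (2025).

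\bibitem{Federer} {\sc H.~Federer}, {\it Geometric Measure Theory}, Springer, New York, 1969.

\bibitem{Gobbino} {\sc M.~Gobbino}, {\it Finite difference approximation of the Mumford--Shah functional}, Comm. Pure Appl. Math., 51 (1998), pp.~197--228.

\bibitem{JvN} {\sc P.~Jordan and J.~von Neumann}, {\it On inner products in linear, metric spaces}, Ann. of Math. (2), 36 (1935), pp.~719--723.

\end{thebibliography}

\end{document}
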